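\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sL}{\mathscr L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title[Failure of the inverse friction law]{Failure of the inverse friction law for Langevin dynamics in periodic potentials with H\"older forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the effective diffusion coefficient $D_\gamma$ of Langevin dynamics in a periodic potential as the friction $\gamma$ tends to zero. In one dimension, and for separable potentials, $D_\gamma$ is of order $\gamma^{-1}$. It has been an open question whether a non-separable potential can produce a smaller exponent, and simulations have suggested that the exponent may even vanish. We prove that this happens for forces that are H\"older continuous of any order $\alpha<1/2$. In every dimension $d\ge2$, each smooth potential is a $C^{1,\alpha}$-limit of potentials for which $D_\gamma=\gamma^{o(1)}$ in all directions and at all temperatures. Furthermore, $\gamma D_\gamma\to0$ for a generic potential in the corresponding H\"older space. The proof rests on a multiscale regularity estimate for the solution of the Poisson equation. The case of smooth potentials is not decided here.
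\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the Langevin equation in $\T^d\times\R^d$, with $\T^d=\R^d/(2\pi\mathbb Z)^d$:
\begin{equation}\label{sde}
\left\{\begin{aligned}
&\mathrm dq_t=p_t\dd t,\\
&\mathrm dp_t=-\nabla V(q_t)\dd t-\gamma p_t\dd t+\sqrt{2\gamma/\beta}\dd B_t,
\end{aligned}\right.
\end{equation}
where $V\in C^1(\T^d)$ is the potential, $\gamma>0$ is the friction, $\beta>0$ is the inverse temperature and $B$ is a standard Brownian motion. This is a basic model for diffusion on crystal surfaces and in molecular simulation, see e.g. \cite{HP,LS}. The process $Z_t=(q_t,p_t)$ preserves the probability measure $\mu$ proportional to $e^{-\beta H}\dd q\dd p$, where $H=|p|^2/2+V(q)$. After lifting $q_t$ to $\R^d$, its effective diffusion coefficient in a unit direction $e$ is
\begin{equation}\label{defD}
D_\gamma(V;e):=\lim_{t\to\infty}\frac{\E_\mu|e\cdot(q_t-q_0)|^2}{2t}.
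\end{equation}

If $V=0$, only the heat bath changes the velocity, and $D_\gamma=1/(\beta\gamma)$. The same order persists for smooth $V$ when $d=1$, because a particle with enough energy to cross the barriers keeps its direction for a time of order $1/\gamma$. Hairer and Pavliotis \cite{HP}, building on the averaging theory in \cite{FW}, proved that $\gamma D_\gamma$ then has a positive limit as $\gamma\to0$. This \emph{inverse friction law} extends at once to separable potentials $\sum_jV_j(q_j)$.

For non-separable potentials, simulations point to a scaling $D_\gamma\sim\gamma^{-\sigma}$ with $\sigma<1$. Chen, Baldan and Ying \cite{CBY} observed $\sigma=1/2$. Braun and Ferrando \cite{BF} found $0\le\sigma\le1/3$ and suggested that the true exponent could be zero. Later computations gave exponents that depend on the potential, see \cite{PSV} and the references therein. The lack of a rigorous theory is pointed out in \cite{PV}, and \cite{PSV} records that there are no theoretical results in the non-separable case. Diffusion without any friction is known for singular scatterers such as hard discs \cite{BS} and Coulomb centres \cite{Kn}, where the flow is hyperbolic. However, we know of no earlier periodic potential with continuous force for which $\sigma<1$, or even $\gamma D_\gamma\to0$, has been proved.

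In this paper we show that the exponent $\sigma=0$ does occur. By {\bf Theorem \ref{main1}}, in every dimension $d\ge2$ it occurs for a set of potentials that approximates every smooth one in $C^{1,\alpha}$, for any $\alpha<1/2$. By {\bf Theorem \ref{main2}}, the inverse friction law fails generically at this regularity. Our potentials are not of class $C^2$; see {\bf Remark \ref{rem}} for what is left open.

Our argument studies the solution $u$ of the Poisson equation associated with \eqref{sde}, rather than the long-time behaviour of trajectories. Two facts are available for free: $u+e\cdot q$ is a martingale along the dynamics, and the noise controls the increments of $u$ at the scale $\sqrt\gamma$. We add to a smooth potential thin curved \emph{gratings} of wavelength $\ell$ and amplitude $\ell^{3/2-\eps}$. A particle crossing a grating is tangent to its grooves exactly once. It is then deflected by an amount of order $\ell^{1-\eps}\gg\ell$, which depends on its position at the scale $\ell$. Hence, if the increments of $u$ are controlled at the scale $\ell$ on both sides of the grating, they are also controlled at the scale $\ell^{1-\eps}$ in the direction of the deflection. A finite hierarchy of gratings carries this control from $\sqrt\gamma$ up to $\gamma^{o(1)}$. As a result, $u+e\cdot q$ is locally close to a function of the energy, and both bounds on $D_\gamma$ follow.

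Several ideas behind this approach are known in other settings. The relation between maximal enhancement of diffusion and $H^1$ first integrals goes back to \cite{FP}, see also \cite{SW} for a recent abstract result of this kind. Hierarchies of shears or of oscillating fields underlie the constructions of non-uniqueness and anomalous dissipation for passive scalars in \cite{De,DEIJ,CCS,AV}. Those works design a time-dependent velocity field, whereas here one autonomous potential has to act on all directions and energies at once. Scattering by a weak oscillating potential is the mechanism of stochastic acceleration \cite{KP}. Finally, converse KAM theory destroys Lagrangian tori by much smoother perturbations (see \cite{Wa}), but it gives no bound on $D_\gamma$.

Section 2 contains the main results. Section 3 prepares the tools related to the Poisson equation. In Section 4 we construct the gratings and prove the multiscale estimate, and in Section 5 we prove Theorems \ref{main1} and \ref{main2}. The letters $C,c$ denote positive constants that may vary from line to line. We write $z=(q,p)$, and $e_1,\dots,e_d$ for the coordinate vectors.

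\section{Statement of main results}

\subsection{The exponent zero}

We perturb a potential satisfying the following condition, which holds for every smooth Morse function.

\medskip
\noindent{\bf (A$_0$):} $V_0\in C^\infty(\T^d)$ has finitely many critical points.

\begin{theorem}[Exponent zero]\label{main1}
Let $d\ge2$, $0<\alpha<1/2$, $\eta>0$, and let {\bf (A$_0$)} hold. There is a potential $V$ with the following properties.

\noindent(i) $\|V-V_0\|_{C^{1,\alpha}}<\eta$, and $V\in C^{1,\alpha'}(\T^d)$ for every $\alpha'<1/2$. Moreover, $V$ is smooth outside finitely many $(d-1)$-dimensional cubes.

\noindent(ii) For all $\beta,\vartheta>0$ there is $\gamma_0>0$ such that
\begin{equation}\label{main}
\gamma^{\vartheta}\le D_\gamma(V;e)\le\gamma^{-\vartheta},\qquad 0<\gamma\le\gamma_0,\quad |e|=1.
\end{equation}

\noindent(iii) There are smooth potentials $V_m$, converging to $V$ in $C^{1,\alpha'}$ for every $\alpha'<1/2$, such that \eqref{main} holds for $V_m$ whenever $2^{-m}\le\gamma\le\gamma_0$. Here $\gamma_0$ does not depend on $m$.
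\end{theorem}

\subsection{Generic potentials}

Let $c^{1,\alpha}(\T^d)$ be the closure of $C^\infty(\T^d)$ in $C^{1,\alpha}(\T^d)$.

\begin{theorem}[Generic failure]\label{main2}
Let $d\ge2$, $0<\alpha<1/2$ and $\beta>0$. For every $V$ in a dense $G_\delta$ subset of $c^{1,\alpha}(\T^d)$ and every unit vector $e$,
$$
\lim_{\gamma\to0}\gamma D_\gamma(V;e)=0.
$$
Moreover, there is a sequence $\gamma_j\to0$ along which $D_{\gamma_j}(V;e)=\gamma_j^{o(1)}$.
\end{theorem}

\begin{remark}\label{rem}
(i) [Instability]. One may take $V_0=\sum_j\cos q_j$, which obeys the inverse friction law by \cite{HP}. An arbitrarily small $C^{1,\alpha}$ perturbation thus moves the exponent from $1$ to $0$.

(ii) [Smooth potentials]. By Theorem \ref{main1} (iii), smooth potentials can display an exponent close to zero over arbitrarily many decades of friction while staying bounded in $C^{1,\alpha}$. In particular, no lower bound $D_\gamma\ge c\gamma^{-\sigma}$ with $\sigma>0$ can hold uniformly on a $C^{1,\alpha}$-ball of smooth potentials. We make no claim about the limit $\gamma\to0$ for a fixed smooth potential.

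(iii) [The exponent $1/2$]. A grating of amplitude $\ell^{1+\alpha}$ deflects by $\ell^{1/2+\alpha}$, and this exceeds $\ell$ exactly when $\alpha<1/2$. This is the limit of our method, and we do not prove that it is a threshold for the result. Nor do we construct potentials with an exact exponent in $(0,1)$.
\end{remark}

\section{Poisson equation and preliminary estimates}

\subsection{The effective diffusion coefficient}

The generator of \eqref{sde} is
$$
\sL_\gamma=p\cdot\nabla_q-\nabla V\cdot\nabla_p+\gamma\big(\beta^{-1}\Delta_p-p\cdot\nabla_p\big).
$$
We use the following standard facts, see \cite{HP,LS,PSV}. If $V$ is smooth, the Poisson equation $-\sL_\gamma u=e\cdot p$ has a smooth solution that grows at most polynomially in $p$ together with its derivatives, and
\begin{equation}\label{Du}
D_\gamma(V;e)=\int u\,(e\cdot p)\dd\mu=\frac\gamma\beta\int|\nabla_pu|^2\dd\mu .
\end{equation}
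The next lemma lets us pass to non-smooth potentials.

\begin{lemma}\label{cont}
For $V\in C^1(\T^d)$, the limit \eqref{defD} exists and is a nonnegative quadratic form in $e$. For fixed $\gamma,\beta$ it is continuous in $V\in C^1(\T^d)$. Moreover,
\begin{equation}\label{mono}
\gamma D_\gamma(V;e)\le3\gamma'D_{\gamma'}(V;e),\qquad \gamma\le\gamma'.
\end{equation}
\end{lemma}

\begin{proof}
The force is bounded, so Girsanov's theorem gives a unique weak solution. It also shows that the laws on finite time intervals depend continuously on $V\in C^1$ in total variation. The invariance of $\mu$ follows by approximation.

We apply Harris' theorem \cite[Theorem 1.5]{HMS}: a Lyapunov function, together with uniform overlap of the transition probabilities on each of its sublevel sets, gives exponential convergence in total variation. Here $1+|p|^2$ is a Lyapunov function. For $V=0$, the time-one laws from any two points of $\{|p|\le R\}$ have a common part of mass at least some $a>0$. The Girsanov density is bounded below outside an event of probability $a/4$, so the overlap persists for $V$. Hence
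$$
\|P_t(z,\cdot)-\mu\|_{TV}\le C(1+|p|^2)e^{-ct},
$$
with constants depending only on $d,\gamma,\beta$ and a bound for $\|\nabla V\|_\infty$. By the Cauchy--Schwarz inequality, the velocity autocorrelation decays exponentially with the same uniformity. Thus $D_\gamma=\int_0^\infty\E_\mu[(e\cdot p_0)(e\cdot p_t)]\dd t$, and continuity follows by dominated convergence.

It suffices to prove \eqref{mono} for smooth $V$. Let $u,u'$ correspond to $\gamma,\gamma'$ and put $u^*(q,p)=-u'(q,-p)$. Then $-\sL_{\gamma'}^*u^*=e\cdot p$, where the adjoint is taken in $L^2(\mu)$. By \eqref{Du},
$$
D_\gamma=\int(-\sL_{\gamma'}u)u^*\dd\mu=D_{\gamma'}+\frac{\gamma'-\gamma}{\beta}\int\nabla_pu\cdot\nabla_pu^*\dd\mu\le D_{\gamma'}+\Big(\frac{\gamma'}{\gamma}D_\gamma D_{\gamma'}\Big)^{1/2}.
$$
Multiplying by $\gamma$ and solving the quadratic inequality gives \eqref{mono}.
\end{proof}

\subsection{Two a priori estimates}

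From now on, until the end of Subsection 5.2, we fix $\eps\in(0,1/20]$ and a large integer $k$, and assume
\begin{equation}\label{stand}
\delta:=2^{-k/2},\quad \delta^2/2<\gamma\le\delta^2,\quad \eps\le\beta\le1/\eps,\quad V\in C^\infty,\quad\|V-V_0\|_{C^1}\le1 .
\end{equation}
We write $X\preceq Y$, or $X=\tO(Y)$, if $|X|\le Ck^CY$ for all $k\ge k_0$. The same notation compares measures. The constants $C,k_0$ may depend on $d,V_0,\eps$, and on the gates and the margin $s$ introduced in Section 4. They never depend on $V,\beta,\gamma$ or $e$. Every positive power of $\delta$ is eventually smaller than any power of $1/k$.

Fix a unit vector $e$ and set
$$
D:=D_\gamma(V;e),\qquad v(q,p):=u(q,p)+e\cdot q\quad\text{on }\R^d\times\R^d.
$$
We extend $\mu$ periodically, and integrals of periodic functions are taken over one cell.

\begin{lemma}\label{path}
There is a continuous path $B$ such that the pathwise solution map $\Phi_t$ of \eqref{sde} driven by $B$ has the following properties.

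\noindent(i) For $|p|\le5k$ and $t\le1$,
$$
p_t=p-\int_0^t\nabla V(q_r)\dd r+n_t,\qquad |n_t|\preceq\delta,\qquad|H(\Phi_tz)-H(z)|\preceq\delta .
$$
On $\{|p|\le5k\}$, the map $\Phi_t$ changes $\mu$ by a factor between $1/2$ and $2$.

\noindent(ii) We have
\begin{equation}\label{inv}
\int_0^1\!\!\int|v\circ\Phi_t-v|^2\dd\mu\dd t\le2D.
\end{equation}

\noindent Furthermore, if $|h|\preceq\delta$, then
\begin{equation}\label{pmod}
\int_{|p|\le5k}|v(q,p+h)-v(q,p)|^2\dd\mu\preceq D.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sL_\gamma v=0$, It\^o's formula and \eqref{Du} give $\E_\mu|v(Z_t)-v(Z_0)|^2=2Dt$. So \eqref{inv} holds with probability at least $1/2$. By Doob's inequality, $\sup_{t\le1}|B_t|\le2\sqrt d$ with probability at least $3/4$. Fix a path with both properties.

Then $n_t=-\gamma\int_0^tp_r\dd r+\sqrt{2\gamma/\beta}\,B_t$ is $\tO(\delta)$. The energy bound follows from
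$$
\frac{\mathrm d}{\mathrm dt}H(q_t,p_t-n_t)=n_t\cdot\nabla V(q_t).
$$
The Jacobian of $\Phi_t$ is $e^{-d\gamma t}$, which completes (i). Finally, \eqref{pmod} follows from \eqref{Du}, because $|h|^2/\gamma\preceq1$ and the shift changes the density of $\mu$ by a bounded factor.
\end{proof}

The path $B$ is fixed from now on, so the remaining estimates are deterministic. The following elementary lemma will absorb all small errors in position.

\begin{lemma}\label{avg}
Let $Q$ be a box centred at $0$ in an $r$-dimensional coordinate subspace of a Euclidean space. Let $\pi$ be a measure on pairs $(\xi,\xi')$ with $\xi'-\xi\in Q$, both of whose marginals are at most $K\nu$. Then for every measurable $g$,
$$
\int|g(\xi)-g(\xi')|^2\dd\pi\le\frac{2^{r+2}K}{|2Q|}\int_{2Q}\int|g(\xi+h)-g(\xi)|^2\,\nu(\mathrm d\xi)\dd h .
$$
\end{lemma}

\begin{proof}
Compare both $g(\xi)$ and $g(\xi')$ with $g(\xi+h)$, and average over $h\in Q$. Both $h$ and $\xi+h-\xi'$ range over subsets of $2Q$.
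\end{proof}

\section{Multiscale estimates}

\subsection{Gates and gratings}

A \emph{gate} consists of the following data:
\begin{itemize}
\item local coordinates $q=(x,y)\in\R\times\R^{d-1}$, which are the standard ones up to translation, order and signs;
\item a \emph{plate} $\Pi=\{0\}\times[-3b,3b]^{d-1}$, with $0<b<1/2$;
\item numbers $\Theta\ge1$ and $E_0>\max_\Pi V_0$.
\end{itemize}
For $p=(p_x,p_y)$ with $p_x>0$, we call $\theta=p_y/p_x$ the slope. The \emph{window} of the gate is the set of triples $(y,\theta,E)$ in
$$
\mathcal B=(-b,b)^{d-1}\times(-\Theta,\Theta)^{d-1}\times(E_0,\infty).
$$
We fix one gate throughout this section.

Let $N$ be the least integer with $(1-\eps)^N\le\eps$, and put $\ell_n=\delta^{(1-5\eps)(1-\eps)^n}$ for $0\le n\le N$. Then
\begin{equation}\label{scales}
\ell_{n+1}=\ell_n^{1-\eps},\qquad \delta\le\ell_n^{1+4\eps},\qquad \delta^\eps\le\ell_N\le\delta^{\eps/2}.
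\end{equation}
Let $I_k=[\frac1{k+1},\frac1k]$, $L=|I_k|$, $M=2d-1$, and
$$
w=\frac{L}{8M^N},\qquad R=\frac{w}{4\Theta},\qquad x_i=\frac1{k+1}+8wi .
$$
Note that $1/w$ and $1/R$ are $\tO(1)$.

Write each $i\in\{1,\dots,M^N-1\}$ as $i=M^n(Mm+r)$ with $1\le r\le2d-2$. We call $n$ the \emph{level} of $i$ and $j=\lceil r/2\rceil$ its \emph{axis}. Fix a smooth function $\chi$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. The $i$-th grating is
$$
W_i=\ell_n^{3/2-\eps}\chi_i\cos\frac{\psi_i}{\ell_n},\qquad \psi_i=y_j-\frac{(x-x_i)^2}{2R},\qquad \chi_i=\chi\Big(\frac{x-x_i}w\Big)\prod_{l=1}^{d-1}\chi\Big(\frac{y_l}{3b}\Big).
$$
We have $\|W_i\|_{C^1}\preceq\ell_n^{1/2-\eps}$ and $\|W_i\|_{C^2}\preceq\ell_n^{-1/2-\eps}$. By interpolation, $W^{k,\eps}:=\sum_iW_i$ satisfies
\begin{equation}\label{holder}
\|W^{k,\eps}\|_{C^{1,1/2-2\eps}}\preceq\delta^{\eps^2/2}.
\end{equation}
In addition to \eqref{stand}, we assume in this section that

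\medskip
\noindent{\bf (A$_k$):} $V=V_0+W^{k,\eps}$ on $I_k\times[-3b,3b]^{d-1}$.
\medskip

For $0\le i<M^N$, we have $V=V_0$ in the \emph{gap} $x_i+w\le x\le x_i+7w$. We put $J_i=[x_i+3w,x_i+5w]$. The $i$-th grating lies between $J_{i-1}$ and $J_i$.

\subsection{Scattering by one grating}

Let $Z^0_t=(q_t^0,p_t^0)$ denote a trajectory of the Hamiltonian $H_0=|p|^2/2+V_0$. With $x$ as the parameter, a trajectory of energy $E$ solves
\begin{equation}\label{slope}
y'=\theta,\qquad\theta'=\frac{(1+|\theta|^2)(\theta\,\partial_xV_0-\nabla_yV_0)}{2(E-V_0)} .
\end{equation}
Near the plate, the right-hand side has bounded derivatives, uniformly in $E\ge E_0$ and for bounded $\theta$.

For a state $z$ with $x\in I_k$, let $\zeta(z)=(y,\theta,E)$ be the position, slope and energy of its $H_0$-trajectory on the plane $x=x_0$. For $s>0$ put
$$
\cD_s=\{\zeta\in\mathcal B:\ \operatorname{dist}(\zeta,\partial\mathcal B)>s,\ E<k^2-s\},\qquad \mathfrak m(\mathrm d\zeta)=e^{-\beta E}\dd\zeta .
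$$
On $I_k\times\cD_s$ we use $(x,\zeta)$ as coordinates. The change of variables and its inverse have derivatives $\tO(1)$. In the gaps, $H=E$, and each of the measures $\mu$ and $\mathrm dx\,\mathfrak m(\mathrm d\zeta)$ is $\preceq$ the other.

Fix a grating $i$ with axis $j$. Along the $H_0$-trajectory labelled by $\zeta\in\cD_s$, we have
$$
\frac{\mathrm d\psi_i}{\mathrm dx}=\theta_j-\frac{x-x_i}R,\qquad\frac{\mathrm d^2\psi_i}{\mathrm dx^2}\le-\frac1{2R}.
$$
So $\psi^0_t:=\psi_i(q^0_t)$ has a unique critical time $t_*$, at a point with $|x_*-x_i|\le w/2$. At this point $\chi_i=1$. Moreover, $|\dot\psi^0_t|\ge c|t-t_*|$. Define
$$
\psi_*(\zeta)=\psi^0_{t_*},\qquad X_i(\zeta)=\Big(\frac{2\pi}{|\ddot\psi^0_{t_*}|}\Big)^{1/2}\,\partial_p\zeta(Z^0_{t_*})\,\nabla\psi_i(q^0_{t_*}).
$$
These functions and their derivatives are $\tO(1)$. The $E$-component of $X_i$ vanishes, because $p\cdot\nabla\psi_i=0$ at time $t_*$.

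\begin{lemma}\label{basis}
We have $\partial_{y_j}\psi_*\in[\frac12,2]$. If $2d-2$ distinct gratings include two of each axis, then the determinant of their fields $X_i$ in the variables $(y,\theta)$ satisfies $|\det|^{-1}\preceq1$.
\end{lemma}

\begin{proof}
By \eqref{slope}, the differential of the flow from $x_0$ to $x\in I_k$, and its inverse, have the form
$$
\begin{pmatrix}I+O(L^2)&\pm(x-x_0)I+O(L^2)\\O(L)&I+O(L)\end{pmatrix},
$$
with the sign $+$ and $-$ respectively. Since $\psi_*$ is a critical value, $\partial_{y_j}\psi_*=1+O(L^2)$.

At time $t_*$ we have $\nabla\psi_i=(-\theta_j,e_j)$. Changing $p$ in this direction changes the slope in the direction $a_j/p_x$, where $a_j=(I+\theta\theta^{T})e_j$. Hence $X_i$ is a scalar multiple of
$$
\big(-(x_*-x_0)a_j+O(L^2),\ a_j+O(L)\big),
$$
and the scalar is bounded below by a power of $1/k$. Here $a_j$ may be evaluated at the slope component of $\zeta$. Divide the first block by $L$. The $a_j$ form a basis with determinant at least one. For two distinct gratings, the values of $(x_*-x_0)/L$ differ by at least $7/(8M^N)$. The errors $O(L)$ are therefore negligible for large $k$.
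\end{proof}

\begin{lemma}\label{scatter}
Let the grating $i$ have wavelength $\ell=\ell_n$. Let $z=(x,\zeta)\in J_{i-1}\times\cD_s$, and let $T$ be a time at which its $H_0$-trajectory lies in the middle half of $J_i$. Then $\Phi_Tz=(x',\zeta')$ with $x'\in J_i$, $|E'-E|\preceq\delta$, and
\begin{equation}\label{kick}
\zeta'=\zeta+\ell^{1-\eps}\sin\Big(\frac{\psi_*(\zeta)}\ell-\frac\pi4\Big)X_i(\zeta)+\tO(\ell^{1+\eps}).
\end{equation}
\end{lemma}

\begin{proof}
Write $Z_t=\Phi_tz$, $\psi=\psi_i$ and $f=\ell^{1/2-\eps}$. The force of the grating is
$$
F=-\nabla W_i=f\chi_i\sin(\psi/\ell)\nabla\psi+\tO(f\ell).
$$
Put $P_t=\int_0^tF(q_r)\dd r$ and $\rho=\delta+\sup_{t\le T}|Z_t-Z_t^0|$. As long as no other grating is met, Gronwall's inequality and Lemma \ref{path} (i) give
\begin{equation}\label{gron}
\rho\preceq\delta+\sup_{t\le T}|P_t|,\qquad|q_t-q^0_t|\preceq\delta+\int_0^t|P_r|\dd r .
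\end{equation}
In particular $\rho\preceq f$, which is much smaller than $w$. By continuity, no other grating is met and $x'\in J_i$. The bound on $E'-E$ comes from Lemma \ref{path} (i).

For an amplitude $G$ with $|G|+|\dot G|\preceq1$ and an interval $J\subset[0,T]$, set
$$
\cI_G(J)=f\int_JG(t)\sin\frac{\psi(q_t)}\ell\dd t .
$$
Let $\cI^0_G(J)$ be the same integral with $q^0_t$ in place of $q_t$. We have $\frac{\mathrm d}{\mathrm dt}\psi(q_t)=\dot\psi^0_t+r_t$ with $|r_t|\preceq\rho$, and so
$$
\sin\frac{\psi(q_t)}\ell=-\frac{\ell}{\dot\psi_t^0}\frac{\mathrm d}{\mathrm dt}\cos\frac{\psi(q_t)}\ell-\frac{r_t}{\dot\psi^0_t}\sin\frac{\psi(q_t)}\ell .
$$
Integrating by parts and using $\log(1/\ell)\le k$, we get
\begin{equation}\label{ibp}
|\cI_G(J)|+|\cI^0_G(J)|\preceq f\ell/\tau+f\rho\qquad\text{if }\operatorname{dist}(J,t_*)\ge\tau\ge\ell .
\end{equation}

First take $G=(\chi_i\nabla\psi)(q^0_t)$, for which $P_t=\cI_G([0,t])+\tO(f\rho+f\ell)$. Use \eqref{ibp} with $\tau=\sqrt\ell$, and the trivial bound on $|t-t_*|\le\sqrt\ell$. This gives $\sup|P_t|\preceq f\sqrt\ell+f\rho$. By \eqref{gron} we may absorb $f\rho$, so that
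$$
\rho+\sup|P_t|\preceq\ell^{1-\eps}.
$$
For $t\le t_*-\sqrt\ell$, \eqref{ibp} gives the better bound $|P_t|\preceq f\ell/(t_*-t)+\ell^{3/2-2\eps}$. Now let $\tau=\ell^{1/2-2\eps}$. By \eqref{gron} and \eqref{scales},
$$
|q_t-q_t^0|\preceq\delta+\ell^{3/2-2\eps}+\tau\ell^{1-\eps}\preceq\ell^{1+4\eps},\qquad t\le t_*+\tau .
$$
Thus, for any amplitude $G$, the interval $|t-t_*|\le\tau$ contributes $\tO(f\tau\ell^{4\eps})=\tO(\ell^{1+\eps})$ to $\cI_G-\cI_G^0$. By \eqref{ibp}, the rest of $[0,T]$ contributes the same order. Therefore
\begin{equation}\label{cmp}
\cI_G([0,T])=\cI^0_G([0,T])+\tO(\ell^{1+\eps}).
\end{equation}

Finally, $\zeta$ is constant along the $H_0$-flow. For $\tilde Z_t=(q_t,p_t-n_t)$ this gives
$$
\frac{\mathrm d}{\mathrm dt}\zeta(\tilde Z_t)=\partial_q\zeta\,n_t+\partial_p\zeta\,F .
$$
Hence, with $G=\partial_p\zeta(Z_t^0)(\chi_i\nabla\psi)(q^0_t)$,
$$
\zeta'-\zeta=\cI_G([0,T])+\tO(f\rho+f\ell+\delta).
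$$
This amplitude vanishes near $0$ and $T$, and its derivatives are $\tO(1)$. Since $\ddot\psi^0_{t_*}<0$, the method of stationary phase gives
$$
\cI^0_G([0,T])=f\sqrt\ell\,\sin(\psi_*/\ell-\pi/4)X_i+\tO(f\ell).
$$
Together with \eqref{cmp}, this proves \eqref{kick}.
\end{proof}

\subsection{Propagation of regularity across scales}

Let $\|\cdot\|$ be the norm of $L^2(\cD_s,\mathfrak m)$, and define
$$
U_i(\zeta)=\frac1{|J_i|}\int_{J_i}v(x,\zeta)\dd x,\qquad\omega_i(\lambda)=\sup_{h\in Q_\lambda}\|U_i(\cdot+h)-U_i\|,
$$
where $Q_\lambda=[-\lambda,\lambda]^{2d-2}\times[-\delta,\delta]$. The last factor is the energy direction.

Every estimate below is asserted \emph{for each fixed $s>0$}. To prove it for $s$, we may thus use the earlier ones for $s/2$. The number of steps depends only on $d$ and $\eps$. Unless stated otherwise, the displacements involved are $\tO(\delta^{\eps/2})$, and $\tO(\delta)$ in the variable $E$. They map $\cD_s$ into $\cD_{s/2}$ and change the weight of $\mathfrak m$ by a bounded factor. In particular, by telescoping, enlarging a box by a factor $K$ in any of its directions costs a factor $CK$ in $\omega_i$.

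We start at the scale of the noise.

\begin{lemma}\label{start}
For $0\le i<M^N$,
\begin{equation}\label{xind}
\int_{J_i}\|v(x,\cdot)-U_i\|^2\dd x\preceq D,\qquad\omega_i(\delta)^2\preceq D.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal O=\{x_i+2w\le x\le x_i+6w,\ |y|_\infty\le2b,\ |p|\le3k\}$. Let $Q\subset\R^{2d}$ be a centred cube of side $\delta'$, where $\delta\le\delta'\preceq\delta$. We first show that
\begin{equation}\label{eucl}
\frac1{|Q|}\int_Q\int_{\mathcal O}|v(z+h)-v(z)|^2\dd\mu\dd h\preceq D .
\end{equation}
Put $t_0=w/(20k)$. Choose $t$ uniformly in $[t_0,2t_0]$, and $h_1,h_2$ uniformly in the ball of radius $C\delta'/t_0$ in $\R^d$, with $C$ large. For $z\in\mathcal O$ define
$$
z_1=\Phi_t^{-1}z,\qquad z_2=z_1+(0,h_1),\qquad z_3=\Phi_tz_2,\qquad z_4=z_3+(0,h_2).
$$
For fixed $t,h_1,h_2$, the image of $\mu|_{\mathcal O}$ under each map $z\mapsto z_l$ is $\preceq\mu$. By \eqref{inv} and \eqref{pmod}, the four successive differences of $v$ have mean square $\preceq D$.

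The trajectories involved stay in the gap, where the linearised equation gives $\partial q_t/\partial p_0=t(I+o(1))$. So for fixed $z$ and $t$, the map $(h_1,h_2)\mapsto z_4$ has bounded Jacobian, and its image contains $z+Q$. The uniform law on $z+Q$ is therefore $\preceq$ the law of $z_4$, which proves \eqref{eucl}.

Now take $x<x'$ in $J_i$, $z=(x,\zeta)$ and $z'=(x',\zeta)$. Then $z'=Z_t^0$ for some $t\le1$, and $|\Phi_tz-z'|\preceq\delta$. The measures $\mathrm dx\dd x'\,\mathfrak m(\mathrm d\zeta)$ and $\mu(\mathrm dz)\dd t$ are comparable up to powers of $k$. We compare $v(z)$ with $v(\Phi_tz)$ by \eqref{inv}. We compare $v(\Phi_tz)$ with $v(z')$ by Lemma \ref{avg} and \eqref{eucl}, since both points have distribution $\preceq\mu|_{\mathcal O}$. This proves the first bound in \eqref{xind}.

For $h\in Q_\delta$, the points $(x,\zeta)$ and $(x,\zeta+h)$ are at distance $\tO(\delta)$. The second bound follows from Lemma \ref{avg}, \eqref{eucl} and Jensen's inequality.
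\end{proof}

Set $A:=\delta^{-10\eps}D$. Since $\ell_0/\delta=\delta^{-5\eps}$, Lemma \ref{start} gives
\begin{equation}\label{base}
\omega_i(\ell_0)^2\preceq A .
\end{equation}
Let $\phi^i_\tau$ be the flow of $X_i$. It preserves $E$, and it changes $\mathfrak m$ by a bounded factor when $|\tau|\le\ell_N$. The next lemma is the key step.

\begin{lemma}\label{step}
Let the grating $i$ have wavelength $\ell$, and put $\kappa=\ell^{1-\eps}$. If $\omega_{i-1}(\ell)^2+\omega_i(\ell)^2\preceq A$, then
$$
\|U_i-U_{i-1}\|^2+\sup_{|\tau|\le\kappa/2}\|U_i\circ\phi^i_\tau-U_i\|^2\preceq A .
$$
\end{lemma}

\begin{proof}
Let $j$ be the axis of the grating. Given $\zeta\in\cD_s$ and $|\tau|\le\kappa/2$, increase the coordinate $y_j$ by the least amount $a\ge0$ such that the new point $\hat\zeta$ satisfies
$$
\psi_*(\hat\zeta)/\ell-\pi/4\equiv\arcsin(\tau/\kappa)\pmod{2\pi}.
$$
By Lemma \ref{basis}, $a\le4\pi\ell$. The same lemma shows that if $\zeta$ is fixed and $\tau$ is uniform, then $a$ has density at most $C/\ell$. Thus, under $\mathfrak m(\mathrm d\zeta)\dd\tau/\kappa$, the distribution of $\hat\zeta$ is $\preceq\mathfrak m$.

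For $x\in J_{i-1}$ put $\hat z=(x,\hat\zeta)$. Let $T$ range over the times allowed for $\hat z$ in Lemma \ref{scatter}. They form an interval of length at least $cw/k$. We work with the measure $\mathfrak m(\mathrm d\zeta)\,\kappa^{-1}\mathrm d\tau\dd x\dd T$. Under it, $(\hat z,T)$ has distribution $\preceq\mu\otimes\mathrm dT$. Hence $\Phi_T\hat z=(x',\zeta')$ has distribution $\preceq\mu$, and $\zeta'$ has distribution $\preceq\mathfrak m$.

By Lemma \ref{scatter} and the choice of $\hat\zeta$,
$$
\zeta'=\hat\zeta+\tau X_i(\hat\zeta)+\tO(\ell^{1+\eps})=\phi^i_\tau(\zeta)+\tO(\ell),
$$
and the error in the variable $E$ is $\tO(\delta)$. Consider the chain
$$
U_{i-1}(\zeta),\quad U_{i-1}(\hat\zeta),\quad v(\hat z),\quad v(\Phi_T\hat z),\quad U_i(\zeta'),\quad U_i(\phi^i_\tau\zeta).
$$
Each successive difference has square integral $\preceq A$. For the first and last differences, this follows from Lemma \ref{avg} and the hypothesis. For the second and fourth it follows from \eqref{xind}, and for the third from \eqref{inv}. So $\Gamma(\tau):=\|U_i\circ\phi_\tau^i-U_{i-1}\|$ satisfies
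\begin{equation}\label{Gam}
\frac1\kappa\int_{-\kappa/2}^{\kappa/2}\Gamma(\tau)^2\dd\tau\preceq A .
\end{equation}

For $|\tau_0|\le\kappa/2$, a change of variables by $\phi^i_\tau$ gives
$$
\|U_i\circ\phi^i_{\tau_0}-U_i\|\le C\big(\Gamma(\tau+\tau_0)+\Gamma(\tau)\big),
$$
with $\Gamma$ taken on $\cD_{s/2}$. Average over the $\tau$ for which $\tau$ and $\tau+\tau_0$ both lie in $[-\kappa/2,\kappa/2]$. These form an interval of length at least $\kappa/2$, so \eqref{Gam} bounds the supremum in the statement. Finally, we average the inequality $\|U_i-U_{i-1}\|\le\|U_i-U_i\circ\phi^i_\tau\|+\Gamma(\tau)$ over $\tau$.
\end{proof}

\begin{proposition}\label{cascade}
Let $s>0$ be such that $\cD_s\neq\emptyset$. There is a function $g$ of the energy such that
\begin{equation}\label{const}
\int_{J_0}\int_{\cD_s}|v(x,\zeta)-g(E)|^2\,\mathfrak m(\mathrm d\zeta)\dd x\preceq\delta^{-12\eps}D,
\end{equation}
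and, for $|h|\preceq\delta$,
\begin{equation}\label{gmod}
\int_{E_0+s/2}^{k^2-s/2}|g(E+h)-g(E)|^2e^{-\beta E}\dd E\preceq D .
\end{equation}
\end{proposition}

\begin{proof}
Call $\{mM^n,\dots,(m+1)M^n-1\}$ a block of order $n$. We claim that
\begin{equation}\label{ind}
\|U_i-U_{i'}\|^2+\omega_i(\ell_n)^2\preceq A
\end{equation}
whenever $i,i'$ lie in the same block of order $n\le N$. For $n=0$ this is \eqref{base}.

Assume \eqref{ind} for some $n<N$. A block of order $n+1$ consists of $M$ blocks of order $n$. They are separated by $2d-2$ gratings of level $n$, two of each axis, and Lemma \ref{step} applies to each of these gratings. It follows that $\|U_i-U_{i'}\|^2\preceq A$ throughout the large block.

Let $U$ be any of these functions $U_i$. For $\boldsymbol\tau\in[-\ell_{n+1}/2,\ell_{n+1}/2]^{2d-2}$, let $\Psi_{\boldsymbol\tau}$ be the composition of the flows of the $2d-2$ separating gratings, run for the times $\tau_1,\dots,\tau_{2d-2}$. Lemma \ref{step} also gives
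$$
\|U\circ\Psi_{\boldsymbol\tau}-U\|^2\preceq A .
$$
Fix $\zeta$. The map $\boldsymbol\tau\mapsto\Psi_{\boldsymbol\tau}(\zeta)-\zeta$ takes values in the $(y,\theta)$-space, and its derivatives are $\tO(1)$. By Lemma \ref{basis} and the inverse function theorem, its image contains a centred cube $Q$ of side $ck^{-C}\ell_{n+1}$, independent of $\zeta$. Averaging over $\boldsymbol\tau$ yields
$$
\frac1{|Q|}\int_Q\|U(\cdot+h)-U\|^2\dd h\preceq A .
$$
Lemma \ref{avg}, applied to the pairs $(\zeta,\zeta+h)$, turns this into a bound for every $h\in\frac12Q$. Telescoping, and using \eqref{xind} in the energy direction, we obtain \eqref{ind} for $n+1$.

In particular, $\omega_0(\ell_N)^2\preceq A$. The set $\cD_s$ is the product of a box in $(y,\theta)$ and an energy interval. Let $g(E)$ be the mean of $U_0(\cdot,E)$ over that box. Any two points of the box are joined, inside it, by $C/\ell_N$ equal steps of size at most $\ell_N$. Hence, by \eqref{scales},
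$$
\|U_0-g\|^2\preceq\ell_N^{-2}A\le\delta^{-12\eps}D .
$$
With \eqref{xind} this gives \eqref{const}. Estimate \eqref{gmod} follows from the second bound in \eqref{xind} and Jensen's inequality.
\end{proof}

\section{Proofs of the main results}

\subsection{Choice of the gates}

We compactify the momentum by $\xi=p/\langle p\rangle$, where $\langle p\rangle=(1+|p|^2)^{1/2}$. The rescaled $H_0$-trajectory $Y(r)=q^0_{r/\langle p\rangle}$ solves
\begin{equation}\label{resc}
Y''=-(1-|\xi|^2)\nabla V_0(Y),\qquad Y(0)=q,\quad Y'(0)=\xi .
\end{equation}
This equation makes sense for all $|\xi|\le1$. We set $H_0=\infty$ when $|\xi|=1$.

Let $\mathcal C$ be the critical set of $V_0$. By {\bf (A$_0$)}, there are $r_0>0$ and nondegenerate compact intervals $S_1,\dots,S_d$ such that each slab $\{q_j\in S_j\}$ is at distance at least $r_0$ from $\mathcal C$. Define the compact set
$$
\cK=\{(q,\xi)\in\T^d\times\{|\xi|\le1\}:\ \operatorname{dist}(q,\mathcal C)\ge r_0\ \text{ or }\ |\xi|\ge1/2\}.
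$$

\begin{lemma}\label{gates}
There are finitely many gates with pairwise disjoint plates, and small open sets $\cN_a$ covering $\cK$, one for each gate, with the following property. For every $(q,\xi)\in\overline{\cN_a}$, the curve $Y$ crosses the $a$-th plate at some $r\in(0,1)$, in the direction of increasing $x$. Its position, slope and energy at the crossing lie in the window, where $E=\infty$ is allowed.
\end{lemma}

\begin{proof}
No point of $\cK$ gives a constant solution of \eqref{resc}. So $\cK$ is a finite union of compact sets $\cK_l$ with the following property. For each $l$ there are a short interval $\Lambda_l\subset(0,1)$, a signed coordinate vector $\nu_l$ and $c_l>0$ such that $Y'\cdot\nu_l\ge c_l$ on $\Lambda_l$ for all data in $\cK_l$. The arcs $Y(\Lambda_l)$ have diameter at least some $d_0>0$.

Suppose that $\cK_1,\dots,\cK_{l-1}$ have been treated, using disjoint plates of diameter less than $d_0$. Take a point of $\cK_l$. Its arc is connected, so it is not contained in the union of these plates. Choose an interior point $q_*$ of the arc outside them. The kinetic energy there is at least $c_l^2/2$. Put $E_0=V_0(q_*)+c_l^2/4$, and take $\Theta$ larger than the slope at $q_*$. Then take a plate centred at $q_*$ and normal to $\nu_l$. If it is small enough, it has diameter less than $d_0$, it misses the earlier plates, and $V_0<E_0$ on it.

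This gate serves a compact neighbourhood of the chosen point, so finitely many such gates serve $\cK_l$. Their plates are parallel. After arbitrarily small normal translations they lie in distinct hyperplanes, and all the open conditions above still hold. This completes the induction.
\end{proof}

We fix these gates. They depend only on $V_0$. From now on, $W^{k,\eps}$ denotes the sum of the perturbations of Section 4 over all gates. Their supports are disjoint for large $k$, and \eqref{holder} still holds.

\subsection{Two-sided bounds for smooth potentials}

\begin{proposition}\label{two}
There is $\eta_0\in(0,1)$, depending only on $V_0$, with the following property. For every $\eps\in(0,1/20]$ there is $k_0(\eps)$ such that, if $k\ge k_0(\eps)$, \eqref{stand} holds, $\|V-V_0\|_{C^1}\le\eta_0$, and {\bf (A$_k$)} holds at every gate, then
$$
\gamma^{7\eps}\le D_\gamma(V;e)\le\gamma^{-7\eps},\qquad|e|=1 .
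$$
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\smallskip
\noindent{\bf Step 1: $v$ is locally close to a function of the energy.} We show that for each lift of $\cN_a$ to the covering space, there is a function $g_a$ such that
\begin{equation}\label{loc}
\int_{\cN_a\cap\{|p|\le k/2\}}|v-g_a(H)|^2\dd\mu\preceq\delta^{-12\eps}D .
\end{equation}
Let $z\in\cN_a$ with $|p|\le k/2$. After the time change in \eqref{resc}, the position component of $\Phi_tz$ is within $C\eta_0+\tO(\delta)$ of $Y$ in $C^1([0,1])$, by Gronwall's inequality. Its energy is within $\eta_0+\tO(\delta)$ of $H_0(z)$. By Lemma \ref{gates} and compactness, we can therefore fix $\eta_0,s>0$ so that $\Phi_tz\in J_0\times\cD_s$ during a set of times $t\le1$ of measure at least $cw/k$.

Consider $\mu(\mathrm dz)\dd t$ on these pairs $(z,t)$, and write $\Phi_tz=(x',\zeta')$. Let $g_a$ be the function given by Proposition \ref{cascade}, and consider the chain
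$$
v(z),\quad v(\Phi_tz),\quad g_a(E'),\quad g_a(H(z)).
$$
The first difference is controlled by \eqref{inv}. The second is controlled by \eqref{const}, because $\Phi_tz$ has distribution $\preceq\mu$. For the third, note that $|E'-H(z)|\preceq\delta$. Since $d\ge2$, both energies have distribution $\preceq e^{-\beta E}\dd E$. So Lemma \ref{avg} and \eqref{gmod} apply, and \eqref{loc} follows.

\smallskip
\noindent{\bf Step 2: the upper bound.} Let $O\in SO(d)$ be close enough to the identity. Then for each $(q,\xi)\in\cK$, the points $(q,\xi)$ and $(q,O\xi)$ lie in a common set $\cN_a$. The map $p\mapsto Op$ preserves $H$, $\mu$ and $\cK$. Hence \eqref{loc} gives
$$
\int_{\cK\cap\{|p|\le k/2\}}|u(q,Op)-u(q,p)|^2\dd\mu\preceq\delta^{-12\eps}D .
$$
Every element of $SO(d)$ is a product of a bounded number of such rotations, so this bound holds for all $O$. Let $\bar u(q,|p|)$ be the spherical mean of $u$ in $p$. Averaging over $SO(d)$ gives
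\begin{equation}\label{sph}
\int_{\cK\cap\{|p|\le k/2\}}|u-\bar u|^2\dd\mu\preceq\delta^{-12\eps}D .
\end{equation}

Now let $e=e_j$. Choose a smooth function $\varphi(q_j)$ supported in $S_j$ with mean one over the circle, and write $\varphi-1=\Psi'$ with $\Psi$ periodic. Testing the Poisson equation against $\Psi(q_j)$ gives $\int u\,p_j\Psi'\dd\mu=0$. By \eqref{Du}, we obtain the flux identity $D=\int u\,p_j\varphi\dd\mu$ used in \cite{HP}. Let $\hat u(q)$ be the Gaussian mean of $u$ in $p$. Since $p_j$ is odd,
$$
D=\int_{|p|\le k/2}(u-\bar u)\,p_j\varphi\dd\mu+\int_{|p|>k/2}(u-\hat u)\,p_j\varphi\dd\mu .
$$
The first term is $\tO(\delta^{-6\eps}\sqrt D)$ by \eqref{sph}. The Gaussian Poincar\'e inequality and \eqref{Du} give $\int|u-\hat u|^2\dd\mu\le D/\gamma$. So the second term is at most $Ce^{-ck^2}\sqrt{D/\gamma}\preceq\sqrt D$. Thus $D\preceq\delta^{-12\eps}$ for $e=e_j$. As $D$ is a nonnegative quadratic form, this holds for every unit vector $e$.

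\smallskip
\noindent{\bf Step 3: the lower bound.} Let $\Sigma=\{3\le H-\max V_0\le4\}$. Then $\Sigma\subset\cK$ and $\mu(\Sigma)\ge c$. For $h\in\R^d$, define $T_h(q,p)=(q+h,p')$ on $\Sigma$, where $p'$ is the positive multiple of $p$ that keeps $H$ unchanged. These maps form a group, and they change $\mu$ by a bounded factor.

If $|h|$ is below a fixed constant, then $z$ and $T_hz$ lie in a common lift of some $\cN_a$. By \eqref{loc},
$$
\int_\Sigma|v\circ T_h-v|^2\dd\mu\preceq\delta^{-12\eps}D .
$$
Composing a bounded number of such maps gives the same bound for $h=2\pi e_j$. In that case $v\circ T_h-v=2\pi\,e\cdot e_j$. Choosing $j$ with $|e\cdot e_j|\ge d^{-1/2}$, we get $\delta^{12\eps}\preceq D$.

Finally, $\delta^{12\eps}$ is comparable to $\gamma^{6\eps}$, and $Ck^C\le\gamma^{-\eps}$ for large $k$. This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

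\begin{proof}[Proof of Theorem \ref{main1}]
For $j\ge20$, choose a strictly increasing sequence of integers $k_j\ge k_0(1/j)$. By \eqref{holder}, we may also require that
$$
\|W^{k,1/j}\|_{C^{1,1/2-2/j}}\le k^{-2}\qquad\text{for all }k\ge k_j .
$$
Put $\eps(k)=1/j$ for $k_j\le k<k_{j+1}$. For a large $j_0$, define
$$
V_m=V_0+\sum_{k=k_{j_0}}^mW^{k,\eps(k)},\qquad V=\lim_{m\to\infty}V_m .
$$
Since $\eps(k)\to0$, the series converges in $C^{1,\alpha'}$ for every $\alpha'<1/2$. Its terms have disjoint supports, which accumulate only on the plates. If $j_0$ is large enough, then $\|V-V_0\|_{C^{1,\alpha}}<\eta$ and $\|V_m-V_0\|_{C^1}\le\eta_0$ for all $m$. This proves (i).

Given $\beta$ and $\vartheta$, choose $j\ge j_0$ with $7/j\le\vartheta$ and $1/j\le\beta\le j$. Put $\gamma_0=2^{-k_j}$. If $\gamma\le\gamma_0$, then $\gamma\in(2^{-k-1},2^{-k}]$ for some $k\ge k_j$. For every $m\ge k$, the potential $V_m$ satisfies the hypotheses of Proposition \ref{two} with $\eps=\eps(k)\le1/j$. So \eqref{main} holds for $V_m$, which proves (iii). Letting $m\to\infty$ at fixed $\gamma$ and using Lemma \ref{cont}, we obtain (ii).
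\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathcal U_j$ be the set of $V\in c^{1,\alpha}(\T^d)$ for which there is $\gamma<1/j$ with
$$
\gamma^{1/j}<D_\gamma(V;e)<\gamma^{-1/j}\qquad\text{for all }|e|=1 .
$$
This set is open by Lemma \ref{cont}. Smooth Morse functions are dense in $c^{1,\alpha}(\T^d)$, and the potentials of Theorem \ref{main1} belong to this space. Hence $\mathcal U_j$ is dense.

By Baire's theorem, $\bigcap_j\mathcal U_j$ is a dense $G_\delta$ set. For each $V$ in it, there are $\gamma_j\to0$ with $D_{\gamma_j}(V;e)=\gamma_j^{o(1)}$. By \eqref{mono},
$$
\limsup_{\gamma\to0}\gamma D_\gamma(V;e)\le3\gamma_j^{1-1/j}
$$
for every $j$, and the right-hand side tends to zero.
\end{proof}

\end{document}
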